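# The strict simplicial complexity of every simplex boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perez and Flores showed by SAT computations that the strict simplicial complexity of $\partial\Delta^{n+1}$ is $2$ for $n=3,5,7,9$, and asked whether this holds for every odd $n\ge3$. We prove that it does, without a computer. We also show that the icosahedron has strict simplicial complexity $2$, lower the known upper bounds for several other surfaces, and show that the invariant is unbounded on triangulations of any fixed sphere of dimension at least $3$.

## 1. Introduction

Let $K$ be a finite connected simplicial complex on a totally ordered vertex set $V$, with $|V|\ge2$. The simplices of the *ordered product* $K\times K$ are the nonempty chains $\sigma\subseteq V\times V$, for the product order, with $\pi_1(\sigma),\pi_2(\sigma)\in K$.

Simplicial maps $\varphi,\psi:D\to K$ are *contiguous* if $\varphi(\sigma)\cup\psi(\sigma)\in K$ for all $\sigma\in D$. A subcomplex $D\subseteq K\times K$ is a *domain* if there are simplicial maps
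$$\pi_1|_D=\varphi_0,\ \varphi_1,\ \dots,\ \varphi_L=\pi_2|_D$$
with consecutive maps contiguous. The *strict simplicial complexity* $\mathrm{SC}^0(K)$, also written $\mathrm{SC}_{\rm strict}(K)$, is one less than the least number of domains covering $K\times K$. It is at least the reduced topological complexity $\mathrm{TC}(\|K\|)$, and the analogous count equals $\mathrm{TC}(\|K\|)$ after sufficiently many subdivisions of $K\times K$ [G].

### Previous results

Farber [F] proved that $\mathrm{TC}(S^n)$ is $1$ for odd $n$ and $2$ for even $n\ge2$. Ortiz, Lara, González and Borat [OLGB] found that $\mathrm{SC}^0(\partial\Delta^2)=1$, so the circle needs no subdivision.

Perez and Flores [PF] proved $\mathrm{SC}^0(\partial\Delta^{n+1})\le2$ for all $n$, which is sharp for even $n$. Their main theorem gives equality for $n=3,5,7,9$, by a separate SAT computation in each dimension, together with bounds for several surfaces. They leave all odd $n\ge11$ open. To my knowledge these are the best previous results.

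### New results

**Theorem A.** For every $n\ge2$, $\mathrm{SC}^0(\partial\Delta^{n+1})=2$. In particular, $\mathrm{SC}^0(\partial\Delta^{n+1})>\mathrm{TC}(S^n)$ for every odd $n\ge3$.

**Theorem B.** The statements in the last column hold for every vertex order.

| Complex | Bound in [PF] | This paper |
|---|---|---|
| Icosahedron boundary | $2\le \mathrm{SC}^0\le3$ | $\mathrm{SC}^0=2$ |
| Dodecahedron boundary, triangulated by diagonals | $\mathrm{SC}^0\le35$ | $\mathrm{SC}^0\le3$ |
| Seven-vertex hemicube ($\mathbb{RP}^2$) | $\mathrm{SC}^0\le6$ | $\mathrm{SC}^0\le5$ |
| Seven-vertex torus | $\mathrm{SC}^0\le10$ | $\mathrm{SC}^0\le8$ |

This answers the questions of [PF] whether the icosahedron admits three domains and whether the hemicube admits six. The exact values in the last three rows remain open.

The lower bounds in [PF] exceed $\mathrm{TC}$ by at most one. In fact the gap can be arbitrarily large on a fixed sphere.

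**Theorem C.** For each $n\ge3$, $\mathrm{SC}^0$ is unbounded on the triangulations of $S^n$.

To prove Theorem A, we consider the first vertex near the diagonal whose image changes along the sequence $\varphi_0,\dots,\varphi_L$. This change excludes many simplices from one domain. Those exclusions force exclusions from the other domain, and a bounded number of such deductions gives a contradiction in every dimension.

## 2. The first move

The following lemma extends the argument of Barmak and Minian [BM] that the identity of a complex without dominated vertices is alone in its contiguity class.

**Lemma 1.** Let $D$ be a domain, and let $S\subseteq V\times V$ be a set not contained in the diagonal. There are $v\in S$ and $a\in V\setminus\{\pi_1(v)\}$ such that
$$\pi_1(\sigma)\cup\{a\}\in K\qquad\text{whenever }\sigma\in D\text{ and }v\in\sigma\subseteq S.$$
The same statement holds with $\pi_2$ in place of $\pi_1$.

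*Proof.* If some $v\in S$ is not a vertex of $D$, the conclusion is vacuous for that $v$. Otherwise, let $t$ be least such that $\varphi_t$ differs from $\pi_1$ somewhere on $S$. It exists because $\pi_1$ and $\pi_2$ differ on $S$. Choose $v\in S$ with $a:=\varphi_t(v)\ne\pi_1(v)$. For $\sigma$ as in the statement,
$$\pi_1(\sigma)\cup\{a\}\subseteq\varphi_{t-1}(\sigma)\cup\varphi_t(\sigma)\in K.$$
For $\pi_2$, reverse the sequence. ∎

## 3. Chains near the diagonal

In Sections 3 and 4, $N\ge4$ and $V=[0,N]$. All intervals are intervals of integers.

The point $(i,j)$ lies in *column* $i$ and *row* $j$. For $C\subseteq V\times V$, write $C_{-i}$ for $C$ with column $i$ deleted, and $C^{-j}$ for $C$ with row $j$ deleted. Two chains are *compatible* if their union is a chain. We treat a point as a one-element chain.

An *H-graph* is a chain with exactly one point in each column, that is, the graph of a nondecreasing map $V\to V$. A *V-graph* is a chain with exactly one point in each row. *Face $i$* of an H-graph $\Gamma$ is $\Gamma_{-i}$, and *face $j$* of a V-graph $W$ is $W^{-j}$.

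Put $B_k=\{(i,j)\in V\times V:|i-j|\le k\}$. We will often use the following observation:

$(*)$ The only incomparable pairs in $B_1$ are the pairs $(j,j+1),(j+1,j)$.

**Lemma 2 (selection).** Let $C$ be a chain, let $X,Y\subseteq V$, and let $k\ge1$. Assume one of the following.

(a) Every column $i\in X$ contains a point of $B_k\cap(X\times Y)$ compatible with $C$.

(b) $C\subseteq B_{k+1}\cap(V\times Y)$, and every $i\in X$ is within distance $k$ of an element of $Y$.

Then $B_k\cap(X\times Y)$ contains a chain that is compatible with $C$ and has exactly one point in each column $i\in X$. The same holds with rows and columns exchanged.

*Proof.* Let $\ell(i)$ be the largest row of a point of $C$ strictly to the left of column $i$. Let $u(i)$ be the smallest row of a point of $C$ strictly to its right. Use $-\infty$ and $+\infty$, respectively, if there is no such point. Then $\ell(i)\le u(i)$, and $(i,j)$ is compatible with $C$ exactly when $\ell(i)\le j\le u(i)$.

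Under (a), choose the lowest admissible point in each column $i\in X$. Its row is
$$\min\{j\in Y:j\ge\max(\ell(i),\,i-k)\}.$$
This is nondecreasing in $i$, so the chosen points form a chain.

Under (b), we have $\ell(i)\le i+k$ and $u(i)\ge i-k$, and the finite values of $\ell$ and $u$ lie in $Y$. Take $j\in Y$ with $|i-j|\le k$. The element of $[\ell(i),u(i)]$ nearest to $j$ lies in $Y$ and is within distance $k$ of $i$. So (a) holds. ∎

The next lemma lets us avoid two columns at once.

**Lemma 3 (detour).** Let $\Gamma\subseteq B_1$ be the H-graph of $g$, and let $a,i,y\in V$. Assume that

- $g(a)=N$ if $a\ge N-1$;
- $g(a)=0$ if both $a\le1$ and $y\le1$.

Then row $y$ contains a point of $B_2$ that lies outside columns $a$ and $i$ and is compatible with $\Gamma_{-i}$.

*Proof.* If $y\notin\{a,i\}$, take $(y,y)$.

Suppose $y=i$. By $(*)$, those of the points $(y\pm1,y)$ that lie in the grid are compatible with $\Gamma_{-i}$. One of them is outside column $a$, unless $(y,a)=(0,1)$ or $(N,N-1)$. In the first exception $g(1)=0$, and we take $(2,0)$. In the second $g(N-1)=N$, and we take $(N-2,N)$.

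Finally, suppose $y=a\ne i$. The hypotheses imply that $g(a)\le a\le N-2$ or $g(a)\ge a\ge2$. In the first case take $(a+1,a)$ if $i\ne a+1$, and $(a+2,a)$ otherwise. Points of $\Gamma_{-i}$ to its left have column at most $a$, hence row at most $a$. Points to its right have column at least $a+2$, hence row greater than $a$. The second case is symmetric, using $(a-1,a)$ or $(a-2,a)$. ∎

Call a rectangle $Q=[p,q]\times[p',q']\subseteq V\times V$ *balanced* if
$$p<q,\qquad p'<q',\qquad |p-p'|\le1,\qquad |q-q'|\le1.$$
An *H-piece* is a chain in $Q\cap B_2$ with exactly one point in each column of $Q$. A *V-piece* is a chain in $Q\cap B_2$ with exactly one point in each row of $Q$.

**Lemma 4 (replies).** A balanced rectangle has pieces of both kinds. For every H-piece $h$ and every $i\in V$, there is a V-piece that misses column $i$ and is compatible with $h_{-i}$. For every V-piece $z$ and every $j\in V$, there is an H-piece that misses row $j$ and is compatible with $z^{-j}$.

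We call these pieces *replies* to $(h,i)$ and to $(z,j)$.

*Proof.* Each element of either interval is within distance $2$ of at least two elements of the other. Apply Lemma 2(b) with $k=2$, $C=z^{-j}$, $X=[p,q]$ and $Y=[p',q']\setminus\{j\}$ to obtain a reply to $(z,j)$. The other reply is symmetric. Taking $C=\varnothing$ shows that pieces exist. ∎

## 4. Proof of Theorem A

The upper bound is due to [PF], and is recalled after Lemma 5 below. For $n=2$ the lower bound follows from $\mathrm{TC}(S^2)=2$. So let $N=n+1\ge4$ and $K=\partial\Delta^N$. The simplices of $K\times K$ are the nonempty chains that miss at least one column and at least one row.

Suppose that $K\times K=D\cup E$ for two domains $D,E$. Call a simplex *red* if it is not in $D$, and *blue* if it is not in $E$. Two simplices are *joinable* if their union is a simplex.

### Four facts

**(F1)** *A red simplex is never joinable with a blue simplex.*

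Their union would lie in neither $D$ nor $E$.

**(F2)** *An H-graph that misses a row has a red face and a blue face. So does a V-graph that misses a column.*

These are the rigid spheres of [PF]. For a proof, apply Lemma 1 to $D$, with $S$ equal to the H-graph $\Gamma$. The face $\Gamma_{-a}$ contains $v$, and $\pi_1(\Gamma_{-a})\cup\{a\}=V\notin K$. So this face is red. The other assertions follow by using $E$ or $\pi_2$.

We use (F1) and (F2) together as follows. If all faces but one of such an H-graph are joinable with blue simplices, the remaining face is red. If all its faces are joinable with blue simplices, we have a contradiction. The same applies to V-graphs, and with the colours exchanged.

Now apply Lemma 1 to $D$ with $S=B_1$. Fix the resulting data
$$v=(x,c),\qquad |x-c|\le1,\qquad a\ne x.$$
Every simplex $\sigma\subseteq B_1$ with $v\in\sigma$ and $\pi_1(\sigma)=V\setminus\{a\}$ is red.

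**(F3)** *Let $C\subseteq B_2$ be a simplex that is compatible with $v$, misses column $a$, and misses a row $b\ne c$. Then $C$ is not blue.*

Apply Lemma 2(b) to $C\cup\{v\}$, with $k=1$, $X=V\setminus\{a,x\}$ and $Y=V\setminus\{b\}$. Adding $v$ to the resulting chain gives a red simplex. Its union with $C$ is a chain missing column $a$ and row $b$, so (F1) applies.

**(F4)** *Let $Z\subseteq B_2$ be a chain consisting of one point in each row other than $c$. If $Z$ is compatible with $v$ and misses column $a$, then $Z$ is blue.*

The V-graph $Z\cup\{v\}$ misses column $a$. By (F3), its face $b$ is not blue for any $b\ne c$. By (F2), its face $c$, which is $Z$, is blue.

### The cases

The reflection $(i,j)\mapsto(N-i,N-j)$ preserves $K\times K$ and each $B_k$, and takes domains to domains. Use it to arrange that $a<x$. If then $v=(N,N-1)$, reflect again to obtain $v=(0,1)$. This leaves four cases:

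1. $a<x$ and $v\ne(N,N-1)$, and Case 2 does not hold;
2. $x\in\{1,2\}$, $a=x-1$ and $c\ge x$;
3. $v=(0,1)$ and $1\le a\le N-2$;
4. $v=(0,1)$ and $a\ge N-1$.

### Case 1

Define $g(x)=c$, let $g(j)=j$ for $j\notin\{a,x\}$, and put
$$g(a)=\begin{cases}0&\text{if }a\le1,\\ x&\text{if }a=x-1\ge2\text{ and }c\ge x,\\ a&\text{otherwise.}\end{cases}$$
This map is nondecreasing. Its graph $\Gamma$ lies in $B_1$ and contains $v$. If $a\ge N-1$, then $a=N-1$ and $v=(N,N)$, so $g(a)=N$. Hence Lemma 3 applies to every row.

We claim that for all $i\in V$ and $y\ne c$, row $y$ contains a point of $B_2$ outside columns $a,i$ that is compatible with $\Gamma_{-i}\cup\{v\}$.

For $i\ne x$ this is Lemma 3, since $v\in\Gamma_{-i}$. For $i=x$ use the following points.

| Situation | Point |
|---|---|
| $y\notin\{a,x\}$ | $(y,y)$ |
| $y=x$, $c=x-1$ (so $x<N$) | $(x+1,x)$ |
| $y=x$, $c=x+1$, $a<x-1$ | $(x-1,x)$ |
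| $y=a<x-1$ | $(a+1,a)$ |
| $y=a=x-1$ | $(a-1,a)$ |
| $y=x$, $c=x+1$, $a=x-1$ | $(x-2,x)$ |

In the last two lines $a=x-1$ and $c\ge x$. Since Case 2 is excluded, $a\ge2$ and $g(a)=x$ there. The first five points are compatible with $\Gamma$ by $(*)$. The last is compatible because $g(x-1)=x$. This proves the claim.

By Lemma 2(a) and (F4), for each $i$ there is a blue simplex $Z_i$ that misses column $i$ and row $c$ and is compatible with $\Gamma_{-i}$.

Choose a row $c'$ adjacent to $c$, and move all points of $\Gamma$ in row $c$ to row $c'$. This gives an H-graph $\Gamma'$ that misses row $c$. A point outside row $c$ that is comparable with $(j,c)$ is also comparable with $(j,c')$. So $\Gamma'_{-i}\cup Z_i$ is a chain missing column $i$ and row $c$. Every face of $\Gamma'$ is therefore joinable with a blue simplex, a contradiction.

### Case 2

Here $c\le N-2$ unless $(N,x,c,a)=(4,2,3,1)$. We postpone that exception to the end of the proof.

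The rectangle $Q=[x+1,N]\times[c+1,N]$ is balanced. Below, $h$ and $z$ denote its H-pieces and V-pieces. Every point written explicitly in this case is at most $(x+1,c+1)$, and so is compatible with every piece.

Let $A=\{x\}\times[0,c-1]$. If $x=1$, let $A'=A$. If $x=2$, obtain $A'$ from $A$ by replacing $(2,0)$ with $(0,0)$. By (F4), both $A\cup z$ and $A'\cup z$ are blue for every $z$.

Consider the H-graph $([0,x]\times\{0\})\cup h$. For $i\ne x$, its face $i$ is joinable with $A\cup z$, where $z$ is a reply to $(h,i)$. Indeed, the union is a chain missing column $i$ and row $c$. Hence
$$([0,a]\times\{0\})\cup h\quad\text{is red for every }h.\tag{1}$$

Next consider the V-graph $(\{a\}\times[0,c])\cup z$. For $j\ne0$, its face $j$ is joinable with the simplex (1), where $h$ is a reply to $(z,j)$. The union misses column $x$ and row $j$. Hence
$$(\{a\}\times[1,c])\cup z\quad\text{is blue for every }z.\tag{2}$$

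Finally, fix $h$ and consider the H-graph
$$([0,a]\times\{1\})\cup\{(x,c+1)\}\cup h,$$
which misses row $0$. Given $i$, let $z$ be a reply to $(h,i)$.

- If $i\ne a$, face $i$ is joinable with the simplex (2). The union misses column $i$ and row $0$.
- If $i=a$, face $i$ is joinable with $A'\cup z$. The union misses column $a$ and row $c$. When $x=2$, this uses $c\ge2$.

Every face is joinable with a blue simplex, a contradiction.

### Case 3

Let $\Gamma\subseteq B_1$ be any H-graph that misses row $1$, and let $i\ne0$. Since $a\le N-2$, Lemma 3 applies to every row $y\ge2$. Lemma 2(a) gives a chain in $B_2$ with one point in each of these rows, missing columns $a,i$ and compatible with $\Gamma_{-i}$.

Add $(0,0)$ to this chain. The result is blue by (F4). It is joinable with $\Gamma_{-i}$, because the union misses column $i$ and row $1$. Thus $\Gamma_{-0}$ is red for every such $\Gamma$.

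For every $j\in V$ we can choose $\Gamma$ so that $\Gamma_{-0}$ also misses row $j$. Start with the identity map and change it as follows.

- If $j\le1$, set $g(1)=2$.
- If $2\le j<N$, set $g(1)=0$ and $g(j)=j+1$.
- If $j=N$, set $g(1)=0$ and $g(N)=N-1$.

The V-graph $W=\{(1,0)\}\cup\{(y,y):1\le y\le N\}$ misses column $0$. By $(*)$, it is compatible with each of these chains $\Gamma_{-0}$. So every face $W^{-j}$ is joinable with a red simplex, a contradiction.

### Case 4

Since $N\ge4$ and $a\in\{N-1,N\}$, the rectangle $Q=[1,a-1]\times[2,N-1]$ is balanced. Now $h$ and $z$ denote pieces of this rectangle. Put
$$\bar h=\{(1,0)\}\cup h_{-1}.$$

Consider the H-graph $\{(0,0)\}\cup\bar h\cup([a,N]\times\{N\})$. Given $i\ne0$, let $z$ be a reply to $(h,i)$, and let $m=\max(V\setminus\{a,i\})$. Then $m\ge N-2$. Both $z$ and $h_{-i}$ miss columns $a$ and $i$, so all their points are at most $(m,N)$.

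By (F4), the chain $\{(0,0)\}\cup z\cup\{(m,N)\}$ is blue. Its union with face $i$ is a chain missing column $i$ and row $1$. Hence
$$\bar h\cup([a,N]\times\{N\})\quad\text{is red for every }h.\tag{3}$$

Next let $k\in\{1,2\}$, and let $z$ be a V-piece with no point to the left of column $k$. Consider the V-graph
$$W=\{(k,0),(k,1)\}\cup z\cup\{(a-1,N)\}.$$
It lies in $B_2$ and misses columns $0$ and $a$. Its face $0$ is compatible with $v=(0,1)$, and so is not blue by (F3). For $1\le j\le N-1$, its face $j$ is joinable with the simplex (3), where $h$ is a reply to $(z,j)$. The union misses column $0$ and row $j$. Hence, for all such $k$ and $z$,
$$\{(k,0),(k,1)\}\cup z\quad\text{is blue.}\tag{4}$$

Finally, fix $h$ and consider the H-graph
$$\{(0,0)\}\cup\bar h\cup([a,N]\times\{N-1\}).$$
Given $i$, let $z$ be a reply to $(h,i)$. Take $k=2$ if $i=1$, and $k=1$ otherwise. Then (4) applies, and the union of that blue simplex with face $i$ is a chain missing column $i$ and row $N$. Every face is joinable with a blue simplex, a contradiction.

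### The remaining exception

Suppose $(N,x,c,a)=(4,2,3,1)$. By (F4), $\{2\}\times(V\setminus\{3\})$ is blue.

Undoing the possible reflection, we have proved the following about any cover by two domains $D,E$: necessarily $N=4$, and $\{2\}\times(V\setminus\{b\})$ is blue for some $b\in\{1,3\}$. Exchanging $D$ and $E$ shows that $\{2\}\times(V\setminus\{b'\})$ is red for some $b'\in\{1,3\}$.

Consider the H-graph
$$\{(0,0),(1,0),(2,0),(3,4),(4,4)\}.$$
For $i\ne2$, its face $i$ is joinable with each of these two simplices, so it is neither red nor blue. By (F2), face $2$ is both red and blue. This contradicts $K\times K=D\cup E$ and proves Theorem A. ∎

## 5. Proof of Theorem B

A vertex $u$ is *dominated* by $u'\ne u$ if every facet containing $u$ contains $u'$. A complex is *strongly collapsible* if successive deletions of dominated vertices reduce it to a point [BM]. Cones are strongly collapsible. The property is preserved by adding an *ear*, meaning a triangle formed by an existing edge and a new vertex.

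The covers in [PF] use products of vertex stars. We use products of arbitrary strongly collapsible subcomplexes. The underlying product argument is standard; see [FMMV1, FMMV2] for the categorical product.

**Lemma 5.** Let $U_1,\dots,U_k$ be strongly collapsible subcomplexes covering $K$.

(a) $\mathrm{SC}^0(K)\le k^2-1$.

(b) If any two facets of $K$ lie in a common $U_i$, then $\mathrm{SC}^0(K)\le k-1$.

*Proof.* The retraction sending a dominated vertex to a vertex dominating it is contiguous to the identity. Hence each inclusion $U_i\to K$ is joined to a constant map by a sequence of contiguous maps. Composing with the projections shows that both projections $U_i\times U_j\to K$ are joined to constant maps. Any two constant maps are joined along an edge path of $K$. So $U_i\times U_j$ is a domain. Use all these products for (a), and the products $U_i\times U_i$ for (b). ∎

Each facet of $\partial\Delta^{n+1}$ omits just one vertex. So the stars of three vertices satisfy (b), which gives the upper bound in Theorem A.

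**The icosahedron.** Label the vertices $a_i,b_i,c_i,d_i$, with $i\in\mathbb Z_3$, so that the twenty facets are
$$a_0a_1a_2,\quad a_ia_{i+1}b_{i+2},\quad a_ib_{i\pm1}c_i,\quad b_ic_{i\pm1}d_i,\quad c_id_{i+1}d_{i+2},\quad d_0d_1d_2.$$
Let $U$ be generated by all facets except
$$a_2a_0b_1,\quad a_0b_1c_0,\quad a_0b_2c_0,\quad b_1c_0d_1,\quad b_2c_0d_2.$$
Delete from $U$ the vertices $c_0,a_0,b_1,a_2,a_1,b_2$, in that order. When deleted, they are dominated by $d_1,a_1,c_2,b_0,c_1,c_1$, respectively. What remains is the star of $d_0$. Hence $U$ is strongly collapsible.

The five omitted facets lie in five different free orbits of the rotation $i\mapsto i+1$. So each facet is missing from at most one of the three rotated copies of $U$, and any two facets lie in a common copy. Lemma 5(b) gives $\mathrm{SC}^0\le2$. Equality follows from $\mathrm{TC}(S^2)=2$.

**The dodecahedron.** A Hamiltonian cycle divides a triangulated $2$-sphere into two triangulated polygons without interior vertices. Each is built from a triangle by adding ears. By Lemma 5(a), every Hamiltonian triangulation of $S^2$ has $\mathrm{SC}^0\le3$. The dodecahedron graph is Hamiltonian, so this applies to every choice of diagonals.

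**The hemicube.** Its vertices are $0,1,2,3$ and three centres $m_1,m_2,m_3$. For $\{i,j,k\}=\{1,2,3\}$, the vertex $m_i$ is coned over the cycle $0,j,i,k$. Thus the twelve facets are $\{m_i,0,j\}$ and $\{m_i,i,j\}$, for distinct $i,j\in\{1,2,3\}$.

For $i\in\{1,2,3\}$, let $S_i$ be the star of $i$. Let $T_i$ be the star of $m_i$ together with the ears $\{m_j,0,k\}$ and $\{m_k,0,j\}$. These six subcomplexes are strongly collapsible, and each facet lies in three of them:
$$\{m_i,0,j\}\in S_j\cap T_i\cap T_k,\qquad \{m_i,i,j\}\in S_i\cap S_j\cap T_i.$$
Two triples from a six-element set are disjoint only if they are complementary. Counting the letters $S$, complementary triples here would have to be one of each type. But the complement of $\{S_j,T_i,T_k\}$ is $\{S_i,S_k,T_j\}$. It has three distinct indices, so it is not of the second type. Lemma 5(b) gives $\mathrm{SC}^0\le5$.

**The torus.** The seven-vertex torus has facets $\{i,i+1,i+3\}$ and $\{i,i+2,i+3\}$, for $i\in\mathbb Z_7$. It is covered by the star of $0$ and the two subcomplexes generated by
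$$\{124,\ 126,\ 134,\ 245\}\qquad\text{and}\qquad\{356,\ 235,\ 346,\ 156\}.$$
Each of the last two is a triangle with three ears. Lemma 5(a) gives $\mathrm{SC}^0\le8$. ∎

**Remark.** The same argument gives $\mathrm{SC}^0\le8$ for the eight-vertex Klein bottle with facets
$$\{123,135,157,147,014,016,126\}\cup\{346,246,347,356\}\cup\{025,024,056,257,237\}.$$
The first group is a star, and each of the others is built from a triangle by adding ears. This is one of the eight-vertex triangulations classified by Cervone [C]. Perez and Flores obtain the bound $9$ for one of those triangulations. Their paper does not print its facets, and I have not checked that it is the same one.

## 6. Proof of Theorem C

We adapt the arboricity argument used for graphs in [FMMV1]. Fix $n\ge3$ and $m\ge n+2$. Let $L_0$ be the boundary of the cyclic $(n+1)$-polytope with $m$ vertices. It triangulates $S^n$, and its graph $G$ is complete.

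For a complex $L$, let $L'$ be obtained by stellar subdivision of all simplices of dimension at least $2$, in decreasing order of dimension. The edges of $L$ survive. The third vertex of any triangle of $L'$ containing an edge $e$ of $L$ is the barycentre of a simplex of $L$ that properly contains $e$. In particular, no simplex of $L'$ contains three vertices of $L$.

Put $L_1=L_0'$ and $K=L_1'$. Let $x,y,y'$ be distinct vertices of $G$. We claim that there is no $a\ne x$ with
$$\{x,y,a\}\in K\quad\text{and}\quad\{x,y',a\}\in K.\tag{5}$$
If $a\in\{y,y'\}$, then $\{x,y,y'\}$ would be a simplex of $K$. Otherwise, $a$ would be the barycentre of a simplex of $L_1$ containing $x,y,y'$. Both are impossible.

Fix a vertex $c$ of $K$. Suppose that a domain contains $C\times\{c\}$ for some cycle $C$ of $G$. Apply Lemma 1 with $S$ the vertex set of $C\times\{c\}$. It gives $v=(x,c)$ and $a\ne x$ satisfying (5), where $y,y'$ are the neighbours of $x$ on $C$. This contradicts the claim.

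Thus every domain meets $G\times\{c\}$ in a forest, and contains at most $m-1$ of its $\binom m2$ edges. Therefore
$$\mathrm{SC}^0(K)\ge\lceil m/2\rceil-1.$$
Since $m$ can be arbitrarily large, Theorem C follows. ∎
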